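# Sharp stability for anisotropic capillarity outside convex obstacles in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantitative isoperimetric inequality for the anisotropic capillary energy outside an arbitrary convex obstacle in $\mathbb R^d$, $d\ge2$. The surface tension may be non-even or crystalline, and the wall energy may be any continuous function of the normal in the partial-wetting range. A drop with energy deficit $\Theta$ is within relative $L^1$ distance $A_0d^{10}\sqrt\Theta$ of a truncated Wulff shape, where $A_0$ is an absolute constant. The exponent $1/2$ is optimal. We also determine the best isoperimetric constant of each obstacle and its equality cases. Finally, for small deficit we place the comparison shape on a supporting hyperplane and show that a definite part of the wetted wall is flat to order $\Theta$.

## 1. Introduction

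### Setting

Let $d\ge2$, let $W\subset\mathbb R^d$ be a convex body with $0\in\operatorname{int}W$, and let $\varphi=h_W$ be its support function. An *obstacle* is a closed convex set $C\subsetneq\mathbb R^d$ with nonempty interior. A point of $\partial C$ is *regular* if it has a unique outer unit normal $\nu_C$. Let $N\subset\mathbb S^{d-1}$ be the closure of the set of normals at regular points.

A *wall law* is a continuous function $g:N\to\mathbb R$ with
$$-\varphi(-n)<g(n)<\varphi(n).$$

A *drop* is a set $E\subset\mathbb R^d\setminus C$ of finite perimeter with $0<|E|<\infty$. Its wetted set is $\Gamma_E=\partial^*E\cap\partial C$, on which $\nu_E=-\nu_C$ almost everywhere. Its energy is
$$\mathcal E(E)=\mathcal E_C(E)=\int_{\partial^*E\setminus C}\varphi(\nu_E)\,d\mathcal H^{d-1}-\int_{\Gamma_E}g(\nu_C)\,d\mathcal H^{d-1}.$$
Put
$$K(n)=W\cap\{p\cdot n\ge g(n)\},\qquad m=\min_{n\in N}|K(n)|\in(0,|W|),$$
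and define the deficit
$$\Theta(E)=\frac{\mathcal E(E)}{d\,m^{1/d}|E|^{1-1/d}}-1 .$$
It is unchanged when $E$ and $C$ are translated or dilated together. An *$n$-cap* is a set $x+tK(n)$ with $t>0$. Its *base* is its facet with outer normal $-n$.

### Previous results

For the Euclidean tension, the inequality $\Theta\ge0$ is due to Choe, Ghomi and Ritoré [5] when $g=0$; see Fusco and Morini [8] for the general equality case. For constant $g\in(-1,1)$ it is due to Fusco, Julin, Morini and Pratelli [7].

Carrero, Quaas and Zuniga [4, Theorems 2.10 and 2.12] treat arbitrary $W$ under the restrictions
$$d=2,\qquad g(n)=\lambda\varphi(-n),\qquad -1<\lambda\le0,$$
with $m$ replaced by the minimum of $|K(n)|$ over the whole circle. They prove the inequality, its equality cases and a uniform stability estimate. In [4, Section 6] they ask about positive adhesion, higher dimensions, and the position of the comparison cap relative to the obstacle.

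The December 2026 preprint [16] proves the inequality, with the optimally oriented cap, in every dimension for every norm $\varphi$ and all $\lambda\in(-1,1)$. This is the strongest form of the inequality that I know.

Apart from [4], the stability results I know concern two special situations:

- When $C$ is a half-space, see Pascale and Pozzetta [14] for the Euclidean tension and Kreutz and Schmidt [11] for general tensions.
- In the Euclidean plane, Mäder-Baumdicker, Neumayer, Park and Rupflin [13] prove stability relative to the minimizers for a fixed obstacle and area, under nondegeneracy assumptions. That is a different deficit, which is not treated here.

### Results

**Theorem 1 (uniform stability).** *There is an absolute constant $A_0$ such that, for all $d,W,C,g$ as above and every drop $E$, the deficit $\Theta=\Theta(E)$ is nonnegative, and there are $n\in N$ and an $n$-cap $\widehat K$ with $|\widehat K|=|E|$ and*
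$$\frac{|E\triangle\widehat K|}{|E|}\le A_0\,d^{10}\sqrt\Theta,\qquad |K(n)|\le(1+\Theta)^d\,m. \tag{1}$$
*If $E_1$ is a largest indecomposable component of $E$, then*
$$\frac{|E\setminus E_1|}{|E|}\le(2d\,\Theta)^{d/(d-1)}. \tag{2}$$

**Theorem 2 (best constant and equality).** *For each fixed $W,C,g$, the infimum of $\Theta$ over all drops is $0$. A drop has $\Theta=0$ if and only if, up to a null set, it is an $n$-cap with $n\in N$ and $|K(n)|=m$ whose base lies in the face $C\cap\{x\cdot n=h_C(n)\}$.*

**Theorem 3 (localization and flatness).** *There is a constant $A$, depending only on $W$ and the number $m$, with the following property. Let $E$ be a drop with $\Theta=\Theta(E)\le1/A$, and put $L=|E|^{1/d}$. Then there are $n\in N$ and an $n$-cap $\widehat K$ of volume $|E|$, with base in the supporting hyperplane $\{x\cdot n=h_C(n)\}$, such that*
$$|E\triangle\widehat K|\le A\sqrt\Theta\,|E|,\qquad |K(n)|\le(1+A\Theta)m,$$
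*and*
$$\mathcal H^{d-1}\Big(\big\{x\in\Gamma_E:\ \operatorname{dist}(x,\widehat K)\le A\sqrt\Theta\,L,\ \ x\cdot n\ge h_C(n)-A\Theta L\big\}\Big)\ge\frac{L^{d-1}}{A}. \tag{3}$$

The constant in Theorem 3 cannot stay bounded as $m\to|W|$, by the example of a detached disk in [4, Section 6].

**Corollary 4 (curved obstacles).** *Suppose that $C\subset\overline B_R(y-Rn)$ whenever $n$ is an outer unit normal to $C$ at $y\in\partial C$. Then, with $c=c(W,m)>0$, every drop satisfies*
$$\mathcal E(E)\ge d\,m^{1/d}|E|^{1-1/d}\Big(1+c\min\{1,|E|^{1/d}/R\}\Big).$$

Section 9 shows that the exponents $1/2$ in (1) and $d/(d-1)$ in (2) are optimal, as are the slab width $A\Theta L$ in (3) and the order $|E|^{1/d}/R$ in Corollary 4. The power $d^{10}$ is not claimed to be optimal.

**What is new.** The main contributions are Theorems 1 and 3 and Corollary 4. Theorem 1 contains the stability theorem of [4] and removes its restrictions on the dimension, the sign of the adhesion and the form of the wall law. To my knowledge, (1) is new for $d\ge3$ even for the Choe–Ghomi–Ritoré inequality. Theorem 3 addresses the localization question of [4].

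The inequality $\Theta\ge0$ also extends the statement announced in [16]. It allows non-even tensions and arbitrary wall laws, and its constant is optimal for each obstacle. Only the abstract and parts of the introduction of [16] were available to me; they announce no stability estimate. I claim no priority for the inequality or its equality cases in the setting of [16], nor for the method used to obtain the bare inequality. No result of [4] or [16] is used below.

**Method.** For a polyhedral obstacle, we cut the drop and part of $W$ along parallel hyperplanes, and match the volumes of the pieces by Brouwer's theorem. Cutting along parallel hyperplanes goes back to Hadwiger and Ohmann [9], and the matching condition is modeled on Hall's marriage condition.

For stability we use the family of faces for which this condition is tight. When the deficit is small, the caps of this family nearly coincide. We show that their *intersection* is then large, and that the capillary energy controls the perimeter associated with this intersection. The quantitative Wulff inequality then applies. The corresponding reduction for a single cap appears in [11] and [4].

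## 2. Quoted results

For a nonempty compact convex set $K$ and a set $F$ of finite perimeter and volume, put
$$P_K(F)=\int_{\partial^*F}h_K(\nu_F)\,d\mathcal H^{d-1}.$$
Since $\int_{\partial^*F}\nu_F\,d\mathcal H^{d-1}=0$, this is unchanged by translating $K$.

**(W) The Wulff inequality and its stability** [6, Theorem 1.1]. If $|K|,|F|>0$, then $P_K(F)\ge d|K|^{1/d}|F|^{1-1/d}$. If also $P_K(F)\le(1+\delta)\,d|K|^{1/d}|F|^{1-1/d}$, then some set $x+tK$ with $t>0$ and volume $|F|$ satisfies
$$|F\triangle(x+tK)|\le181\,d^{17/2}\sqrt\delta\,|F|.$$
The constant in [6] is $181d^7/(2-2^{1-1/d})^{3/2}$, and $2-2^{1-1/d}\ge1/d$.

**(I) Isotropic bodies.** Suppose that the uniform probability measure on a convex body $Z\subset\mathbb R^d$ has mean $0$ and identity covariance. Then $B_1\subset Z\subset B_{d+1}$ [10, Theorem 4.1]. Each two-dimensional marginal is isotropic and log-concave. Its density is therefore at least an absolute constant $c_0>0$ on the centered disk of radius $1/9$ [12, Theorem 5.14].

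**(P) Partitions** [2, Section 4.4]. Let $E$ be partitioned, up to null sets, into finitely many sets of finite perimeter. Up to $\mathcal H^{d-1}$-null sets, the following holds. Each point of $\partial^*E$ lies on the reduced boundary of exactly one piece, with the same normal. Every other reduced boundary point of a piece is shared with exactly one other piece, with the opposite normal.

We also use standard facts on traces, slicing and the coarea formula [2], and the following observation.

**(D)** Dilating a convex body $K$ about one of its points until it has volume $|E|$ at most doubles $|E\triangle K|$. Indeed, the dilates are nested and $\big||K|-|E|\big|\le|E\triangle K|$.

## 3. Polyhedral obstacles

In this section
$$C=\{x:\ \ell_i(x)\le0\ \text{ for all }i\in I\},\qquad \ell_i(x)=x\cdot n_i-h_i,$$
where $I$ is finite and the $n_i$ are distinct unit vectors. Write
$$g_i=g(n_i),\qquad k_i(p)=p\cdot n_i-g_i,\qquad K_i=W\cap\{k_i\ge0\}.$$
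Each $K_i$ has positive volume. For $S\subset I$ put
$$H_S=\bigcup_{i\in S}\{\ell_i>0\},\qquad V_S=\bigcup_{i\in S}K_i,$$
and, if $S\neq\emptyset$, put $Q_S=\bigcap_{i\in S}K_i$.

**Lemma 5 (matching).** *Let $\emptyset\ne J\subset I$, let $F\subset\mathbb R^d$ and $Y\subset W$ be bounded measurable sets, and let $r>0$. Assume that*
$$r\,|F\cap H_T|\le|Y\cap V_T|\qquad\text{for all }T\subset J. \tag{4}$$
*For $a\in(0,\infty)^J$ and $j\in J$ define*
$$F_j=F\cap\{\ell_j>0\}\cap\bigcap_{i\in J}\{a_j\ell_j\ge a_i\ell_i\},\qquad Y_j=Y\cap\{k_j\ge0\}\cap\bigcap_{i\in J}\{a_jk_j\ge a_ik_i\}.$$
*Then for every $r'\in(0,r)$ there is an $a$ such that $|Y_j|\ge r'|F_j|$ for all $j\in J$.*

*Proof.* For $i\neq j$ we have $a_in_i\ne a_jn_j$, so ties occur only on hyperplanes. Hence the $F_j$ are essentially disjoint, and $|F_j|$ and $|Y_j|$ depend continuously on $a$.

We may assume $|F\cap H_J|>0$. Let $\mu$ be the least positive number among the $|F\cap H_T|$, $T\subset J$. Put $M=\max_j\max_W|k_j|$, and choose $R>0$ so large that
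$$\omega:=\sum_{j\in J}\big|W\cap\{0\le k_j\le Me^{-R/|J|}\}\big|<(r-r')\mu .$$

For $t\in[0,R]^J$ take $a_j=e^{t_j}$, and set $f_j(t)=r'|F_j|-|Y_j|$. By Brouwer's theorem, the map
$$t\mapsto\big(\min\{R,\max\{0,t_j+f_j(t)\}\}\big)_{j\in J}$$
has a fixed point $t$. At this point, $f_j>0$ implies $t_j=R$, and $t_j>0$ implies $f_j\ge0$.

Suppose that $f_{j_0}>0$ for some $j_0$. The set $\{0\}\cup\{t_j:j\in J\}$ then contains $0$ and $R$, so two of its consecutive elements differ by at least $R/|J|$. Let $T$ be the set of indices $j$ for which $t_j$ lies above this gap. Then $f_j\ge0$ for all $j\in T$. Also $j_0\in T$ and $|F_{j_0}|>0$, so $|F\cap H_T|\ge\mu$.

Let $p\in Y$ satisfy $k_j(p)>Me^{-R/|J|}$ for some $j\in T$. For each $i\in J\setminus T$,
$$a_ik_i(p)\le a_je^{-R/|J|}M<a_jk_j(p).$$
Thus $\max_{i\in J}a_ik_i(p)$ is positive and is attained in $T$, which gives $p\in\bigcup_{i\in T}Y_i$. Consequently
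$$r'|F\cap H_T|\ge r'\sum_{j\in T}|F_j|\ge\sum_{j\in T}|Y_j|\ge|Y\cap V_T|-\omega\ge r|F\cap H_T|-\omega .$$
This contradicts $\omega<(r-r')\mu$. Hence $f_j\le0$ for all $j$. ∎

**Proposition 6 (the tight family).** *Let $E$ be a bounded drop. Let the nonempty set $S\subset I$ attain*
$$r=\min_{\emptyset\ne T\subset I}\frac{|V_T|}{|E\cap H_T|}\in(0,\infty),$$
*where a quotient with denominator zero is $+\infty$. Then:*

*(a) $\mathcal E(E)\ge d\,r^{1/d}|E|$.*

*(b) If $Q_S\ne\emptyset$, then $\mathcal E(E)\ge P_{Q_S}(E\cap H_S)$.*

*Proof.* Take $S'=\emptyset$ for (a) and $S'=S$ for (b). In both cases $|V_{S'}|=r|E\cap H_{S'}|$. Put
$$J=I\setminus S',\qquad F=E\setminus H_{S'},\qquad Y=W\cap\bigcap_{i\in S'}\{k_i\le0\}.$$
For $T\subset J$, the minimality of $r$ gives
$$|Y\cap V_T|=|V_{S'\cup T}|-|V_{S'}|\ge r|E\cap H_{S'\cup T}|-r|E\cap H_{S'}|=r|F\cap H_T| .$$
Fix $r'\in(0,r)$ and take the sets $F_j,Y_j$ from Lemma 5. The $F_j$ cover $F$, because $F\subset H_J$. If $J=\emptyset$, then $F=\emptyset$ and there are no such pieces.

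Discard the $F_j$ of measure zero. Pair each remaining $F_j$ with $Y_j$, which is a convex body. In case (b), also pair $F_*=E\cap H_S$ with $Y_*=Q_S$. The pieces have finite perimeter and partition $E$ up to a null set. We claim that
$$\sum_\alpha P_{Y_\alpha}(F_\alpha)\le\mathcal E(E), \tag{5}$$
where $\alpha$ runs over all pieces. By (P), there are four kinds of boundary points to check.

1. *Free boundary of $E$.* Since $Y_\alpha\subset W$, we have $h_{Y_\alpha}\le\varphi$.

2. *Wetted boundary.* At almost every $x\in\Gamma_E$ exactly one $\ell_i$ vanishes, and $\nu_E(x)=-n_i$. Near $x$, the set $E$ coincides with $F_i$ if $i\in J$, and with $F_*$ if $i\in S'$. In both cases the paired body lies in $\{k_i\ge0\}$. Its support function at $-n_i$ is therefore at most $-g_i$.

3. *Interface of $F_i$ and $F_j$, with $i,j\in J$.* Let $\nu$ be the unit vector in the direction $a_jn_j-a_in_i$. The hyperplane $\{a_j\ell_j=a_i\ell_i\}$ separates the two pieces, so $\nu_{F_i}=\nu=-\nu_{F_j}$ on the interface. The parallel hyperplane $\{a_jk_j=a_ik_i\}$ separates $Y_i$ and $Y_j$ in the same order. Hence $h_{Y_i}(\nu)+h_{Y_j}(-\nu)\le0$.

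4. *Interface of $F_j$ and $F_*$.* A point of this interface satisfies $\ell_i=0$ for some $i\in S$. Since $F_j\subset\{\ell_i\le0\}$, the normal of $F_j$ there is $n_i$. Since $Y_j\subset\{k_i\le0\}$ and $Q_S\subset\{k_i\ge0\}$, we get $h_{Y_j}(n_i)+h_{Q_S}(-n_i)\le0$.

This proves (5). By (W), each remaining $j\in J$ satisfies
$$P_{Y_j}(F_j)\ge d\,(r')^{1/d}|F_j|\ge0.$$
For (a), sum over $j$ and let $r'\uparrow r$. For (b), drop these terms from (5). ∎

## 4. The inequality for general obstacles

**Lemma 7 (approximation).** *Let $E$ be a drop outside an obstacle $C$, and let $\varepsilon>0$. There are a polyhedron $C'\supset C$, defined by normals of $C$ at regular points, and a bounded drop $E'\subset E\setminus C'$ such that*
$$|E\setminus E'|<\varepsilon,\qquad\mathcal E_{C'}(E')<\mathcal E_C(E)+\varepsilon .$$

*Proof.* Since $|E|<\infty$, there are generic radii $R\to\infty$ along which $\mathcal H^{d-1}(E\cap\partial B_R)\to0$. Along these radii $\mathcal E(E\cap B_R)\to\mathcal E(E)$. So we may assume that $E$ is bounded.

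Translate so that $0\in\operatorname{int}C$, and let $\gamma$ be the gauge of $C$. Choose regular points $x_1,x_2,\dots$ dense in $\partial C$, with normals $n_i$, and put
$$\gamma_k(x)=\max\Big\{0,\ \max_{i\le k}\frac{x\cdot n_i}{x_i\cdot n_i}\Big\}.$$
These functions are convex, equi-Lipschitz and at most $\gamma$. They agree with $\gamma$ on the rays through $x_1,\dots,x_k$. Hence $\gamma_k\uparrow\gamma$, and $\nabla\gamma_k\to\nabla\gamma$ almost everywhere [15, Theorem 24.5].

Extend $g$ to a continuous, positively one-homogeneous function $G$ on $\mathbb R^d$. For $t>1$ let $C_{k,t}=\{\gamma_k\le t\}\supset C$. Since $\varphi\ge0$, slicing gives, for almost every $t>1$,
$$\mathcal E_{C_{k,t}}(E\setminus C_{k,t})\le\int_{\partial^*E\setminus C}\varphi(\nu_E)\,d\mathcal H^{d-1}-\int_{E\cap\{\gamma_k=t\}}\frac{G(\nabla\gamma_k)}{|\nabla\gamma_k|}\,d\mathcal H^{d-1}.$$
By the coarea formula, the mean of the last integral over $t\in(1,1+s)$ is
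$$\frac1s\int_{E\cap\{1<\gamma_k<1+s\}}G(\nabla\gamma_k)\,dx .$$
As $k\to\infty$, dominated convergence shows that this tends to
$$\frac1s\int_{E\cap\{1<\gamma<1+s\}}G(\nabla\gamma)\,dx=\int_{\partial C}g(\nu_C(y))\Big(\frac1s\int_1^{1+s}\mathbf 1_E(ty)\,t^{d-1}dt\Big)d\mathcal H^{d-1}(y).$$
The map $(y,t)\mapsto ty$ is a locally bi-Lipschitz collar of $\partial C$. So, as $s\to0$, the inner mean converges in $L^1(\partial C)$ to the exterior trace of $\mathbf 1_E$, which is $\mathbf 1_{\Gamma_E}$.

Also $\lim_{s\to0}\lim_{k\to\infty}|E\cap C_{k,1+s}|=0$. Choose $s$ small, then $k$ large, then a suitable $t\in(1,1+s)$. The sets $C'=C_{k,t}$ and $E'=E\setminus C'$ have the required properties. ∎

Apply Proposition 6(a) to $C'$ and $E'$. Every cap involved has volume at least $m$, so $r\ge m/|E'|$. Letting $\varepsilon\to0$ gives
$$\mathcal E(E)\ge d\,m^{1/d}|E|^{1-1/d} \tag{6}$$
for every obstacle, wall law and drop.

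## 5. Caps that nearly coincide

The tight family may contain arbitrarily many caps. We need a lower bound for their intersection that does not depend on their number. The next two lemmas use an idea familiar from the study of disagreement regions of half-spaces in learning theory; see Balcan and Long [3].

**Lemma 8.** *Let $B$ be a ball centered at $0$ in $\mathbb R^q$, $q\ge2$. Let $e,u$ be unit vectors and $b\in\mathbb R$. Let $\alpha$ be the volume of the part of $B$ where $e\cdot x$ and $u\cdot x-b$ have opposite signs. Then*
$$|B\cap\{0<u\cdot x<|b|\}|\le\alpha,\qquad |u-e|\,|B|\le2\pi\alpha .$$

*Proof.* The sets $B\cap\{e\cdot x>0\}$ and $B\cap\{u\cdot x>b\}$ have symmetric difference of volume $\alpha$. Their volumes differ by $|B\cap\{0<u\cdot x<|b|\}|$, which gives the first bound. By the triangle inequality, the half-balls with normals $e$ and $u$ then have symmetric difference of volume at most $2\alpha$. That volume equals $|B|\,\angle(u,e)/\pi$, and $\angle(u,e)\ge|u-e|$. ∎

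**Lemma 9.** *There is an absolute constant $A_1\ge1$ with the following property. Let $k_0$ be a nonconstant affine function, and let $\varepsilon>0$ satisfy*
$$A_1d\,\varepsilon\le\min\big\{|W\cap\{k_0\ge0\}|,\ |W\cap\{k_0\le0\}|\big\}.$$
*Then there is a set $Z\subset W$ of volume $A_1d\,\varepsilon$ such that every nonconstant affine function $k$ with $|W\cap\{kk_0<0\}|\le\varepsilon$ satisfies $kk_0>0$ on $W\setminus Z$.*

*Proof.* Consider the sets $Z=W\cap\{s_-\le k_0\le s_+\}$ of volume $A_1d\varepsilon$. By hypothesis, such a set can be moved continuously from the position $s_+=0$ to the position $s_-=0$. At some intermediate position $\int_Zk_0=0$. Fix this $Z$.

Only ratios of volumes matter from now on, so we may choose affine coordinates in which $Z$ is isotropic. After multiplying $k_0$ (together with $s_\pm$) and $k$ by positive constants, we have
$$k_0(x)=e\cdot x,\qquad k(x)=u\cdot x-b,\qquad |e|=|u|=1 .$$
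By (I), $s_+\ge1$ and $s_-\le-1$.

The set $\{kk_0<0\}$ has probability at most $1/(A_1d)$ in $Z$. Project onto a two-dimensional subspace containing $e$ and $u$. By (I), the part of the disk of radius $1/9$ where $kk_0<0$ has area at most $1/(c_0A_1d)$. If the absolute constant $A_1$ is large enough, Lemma 8 with $q=2$ gives $|u-e|+|b|\le1/(4d)$. Since $Z\subset B_{d+1}$, it follows that $|k-k_0|<1/2$ on $Z$.

Let $p\in W$ satisfy $k_0(p)>s_+$. The segment $[0,p]$ contains a point $p'\in Z$ with $k_0(p')=s_+\ge1$. Then $k(p')>1/2>k(0)$. As $k$ is affine, $k(p)>k(p')>0$. The case $k_0(p)<s_-$ is symmetric. ∎

## 6. Proof of Theorem 1

In this section $\lesssim$ hides only absolute constants. Put
$$\eta=\frac{|W|}{m}-1>0 .$$

**Proposition 10.** *Let $E$ be a drop, and suppose that $\theta>\Theta(E)$ and $8A_1d^2\theta\le\min\{1,\eta\}$. There is a finite nonempty set $S$ of normals of $C$ at regular points such that:*

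*(i) $\big|\bigcup_{n\in S}K(n)\big|\le(1+\theta)^dm$, and $|K(n)\triangle K(n')|\le4d\theta m$ for all $n,n'\in S$.*

*(ii) $\big|E\setminus\bigcup_{n\in S}\{x\cdot n>h_C(n)\}\big|\le2d\theta|E|$.*

*(iii) For every $n\in S$, some $n$-cap $\widehat K$ of volume $|E|$ satisfies $|E\triangle\widehat K|\lesssim d^9\sqrt\theta\,|E|$.*

*Proof.* By (6), $\theta>0$. By Lemma 7, choose $C'$ and $E'$ with
$$|E\setminus E'|\le\theta|E|,\qquad\mathcal E_{C'}(E')\le(1+\theta)\,d\,m^{1/d}|E'|^{1-1/d}.$$
Rescale so that $|E'|=m$. Take $S$ and $r$ from Proposition 6 for $C'$ and $E'$, and identify indices with normals. Put $E_*=E'\cap H_S$.

Proposition 6(a) gives $r\le(1+\theta)^d$. Since $m\le|V_S|=r|E_*|\le rm$, we obtain
$$|V_S|\le(1+\theta)^dm\le(1+2d\theta)m,\qquad |E_*|\ge(1+\theta)^{-d}m\ge(1-d\theta)m. \tag{7}$$
Each $K(n)$ with $n\in S$ lies in $V_S$ and has volume at least $m$. This proves (i).

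By (7), $|E\setminus E_*|\le2d\theta|E|$. Since $C\subset C'$, the set $H_S$ lies in $\bigcup_{n\in S}\{x\cdot n>h_C(n)\}$. This proves (ii).

Now fix $n\in S$ and put $\sigma=4A_1d^2\theta\le\frac12\min\{1,\eta\}$. Both $K(n)$ and $W\setminus K(n)$ have volume at least $\sigma m$, because
$$|K(n)|\ge m,\qquad |W\setminus K(n)|\ge(\eta-2d\theta)m\ge\eta m/2 .$$
Apply Lemma 9 with $k_0(p)=p\cdot n-g(n)$ and $\varepsilon=4d\theta m$. By (i), the set $K(n)\setminus Z$ lies in every $K(n')$ with $n'\in S$. Thus $Q=Q_S$ satisfies
$$|K(n)\setminus Q|\le\sigma m,\qquad|Q|\ge(1-\sigma)m\ge m/2. \tag{8}$$

By Proposition 6(b), (7) and (8),
$$\frac{P_Q(E_*)}{d|Q|^{1/d}|E_*|^{1-1/d}}\le(1+\theta)^d(1-\sigma)^{-1/d}\le e^{9A_1d\theta}\le1+18A_1d\theta .$$
So (W) gives a set $x+tQ$ of volume $|E_*|$ with
$$|E_*\triangle(x+tQ)|\lesssim d^9\sqrt\theta\,|E|.$$
By (8), replacing $x+tQ$ by $x+tK(n)$ adds volume at most $2\sigma|E|$. Replacing $E_*$ by $E$ adds at most $2d\theta|E|$. Both errors are $\lesssim d^2\sqrt\theta\,|E|$, and (D) gives (iii). ∎

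**Proof of (1).** By (6), $\Theta\ge0$. Rescale so that $|E|=m$, and put $X=8A_1d^2\Theta$.

*Case 1: $X\ge1/4$.* Take $n$ with $|K(n)|=m$ and any $n$-cap of volume $m$. Then $|E\triangle\widehat K|\le2m\lesssim d\sqrt\Theta\,m$.

*Case 2: $X<\min\{1/4,\eta\}$.* Apply Proposition 10 along a sequence $\theta\downarrow\Theta$. The set $N$ is compact, and $\mathbf 1_{K(n)}$ depends continuously on $n$ in $L^1$. If the caps from (iii) stay bounded along a subsequence, a limit cap satisfies (1). Otherwise $|E\triangle\widehat K|\to2m$. Then $2\lesssim d^9\sqrt\Theta$, and the choice made in Case 1 works.

*Case 3: $\eta\le X<1/4$.* Here every cap is close to $W$, and we compare $E$ with $W$ itself. Put
$$\rho(n)=g(n)+\varphi(-n)>0,\qquad\widetilde g=g+\rho/d .$$
By the definition of the energy,
$$P_W(E)=\mathcal E(E)+\int_{\Gamma_E}\rho(\nu_C)\,d\mathcal H^{d-1}. \tag{9}$$

Fix $n\in N$ and choose $w\in W$ with $w\cdot n=-\varphi(-n)$. The homothety with center $w$ and ratio $d/(d+1)$ maps $W\cap\{p\cdot n<\widetilde g(n)\}$ into $W\setminus K(n)$. Hence the former set has volume at most $(1+1/d)^d\eta m\le3\eta m$.

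So every cap for $\widetilde g$ has volume at least $(1-2\eta)m>0$. In particular, $\widetilde g$ is a wall law. By (6), the corresponding energy satisfies
$$\widetilde{\mathcal E}(E)\ge dm(1-2\eta)^{1/d}\ge dm(1-4\eta/d).$$
By (9), $P_W(E)=(d+1)\mathcal E(E)-d\,\widetilde{\mathcal E}(E)$. Therefore
$$P_W(E)\le dm\big(1+(d+1)\Theta+4\eta\big).$$
Since $|W|\ge m$ and $\eta\lesssim d^2\Theta$, (W) gives a set $x+tW$ of volume $m$ with
$$|E\triangle(x+tW)|\lesssim d^{19/2}\sqrt\Theta\,m .$$
Choose $n$ with $|K(n)|=m$. Replacing $x+tW$ by $x+tK(n)$ removes volume at most $\eta m\lesssim d\sqrt\Theta\,m$. Now (D) gives (1).

**Proof of (2).** Let $E_j$ be the indecomposable components of $E$ [1, Theorem 1]. Their reduced boundaries partition $\partial^*E$ up to a null set, with the same normals, so their energies add. Put $t_j=|E_j|/|E|$ and $s=1-t_1$. By (6),
$$1+\Theta\ge\sum_jt_j^{1-1/d}\ge\max\big\{t_1^{-1/d},\ 1-s+s^{1-1/d}\big\}.$$
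If $s>1/2$, then $\Theta\ge2^{1/d}-1\ge1/(2d)$, and (2) is trivial. If $s\le1/2$, then
$$\Theta\ge s^{1-1/d}(1-2^{-1/d})\ge\frac{s^{1-1/d}}{2d},$$
which is (2). ∎

## 7. Proof of Theorem 2

**Caps on a face.** Let $E$ be an $n$-cap whose base lies in the face of $C$ with normal $n$. On the base, $h_{K(n)}(-n)=-g(n)$. On the rest of its boundary, the normal is a normal of $W$ at a point of $K(n)$, so $h_{K(n)}=\varphi$ there. Hence
$$\mathcal E(E)=P_{K(n)}(E)=d|K(n)|^{1/d}|E|^{1-1/d}. \tag{10}$$
In particular, the stated configurations have $\Theta=0$.

**The constant is optimal for each obstacle.** Let $y\in\partial C$ be regular, with normal $n$. Choose $z\in\operatorname{int}W$ with $z\cdot n=g(n)$, and put $C_t=z+(C-y)/t$.

On bounded sets and for small $t$, the boundary $\partial C_t$ is a graph over $\{p\cdot n=g(n)\}$ whose height and Lipschitz constant tend to $0$ with $t$. This hyperplane meets $\partial W$ in an $\mathcal H^{d-1}$-null set. By dominated convergence and (10),
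$$|W\setminus C_t|\to|K(n)|,\qquad\mathcal E_{C_t}(W\setminus C_t)\to d|K(n)| .$$
Scaling back gives $\inf\Theta\le(|K(n)|/m)^{1/d}-1$. Such normals are dense in $N$, so $\inf\Theta=0$.

**Equality.** Suppose that $\Theta(E)=0$. By Theorem 1, $E$ is a convex body up to a null set. Since $|W|>m$, (9) and (W) give $\mathcal H^{d-1}(\Gamma_E)>0$.

Choose a regular point $y\in\Gamma_E$ with $\nu_E(y)=-\nu_C(y)$, and put $n=\nu_C(y)$. The hyperplane $\{x\cdot n=h_C(n)\}$ supports both convex sets, from opposite sides. So it contains $\Gamma_E$, and
$$\mathcal E(E)=P_{K(n)}(E)+\int_{\partial^*E\setminus C}(\varphi-h_{K(n)})(\nu_E)\,d\mathcal H^{d-1}.$$
The integrand is nonnegative. By (W), equality in (6) forces $|K(n)|=m$, forces $E$ to be an $n$-cap, and forces the integral to vanish. On the base the integrand equals $\rho(n)>0$. Thus almost all of the base lies in $C$. Since $C$ is closed, the whole base does. ∎

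## 8. Proofs of Theorem 3 and Corollary 4

In this section, implicit constants depend only on $W$ and $m$.

**Proof of Theorem 3.** Rescale so that $|E|=m$. Put $v_0=\min\{m,(|W|-m)/2\}$. Choose $r_0>0$ such that the convex set $\{p:\overline B_{r_0}(p)\subset W\}$ omits less than $v_0$ of the volume of $W$. Every hyperplane that cuts $W$ into two parts of volume at least $v_0$ meets this set. Thus
$$|K(n)|\le\tfrac12(m+|W|)\ \Longrightarrow\ \text{the base of }K(n)\text{ contains the center of a ball of radius }r_0\text{ in }W. \tag{11}$$

If $\Theta=0$, the theorem follows from Theorem 2 and (11). Otherwise put $\theta=2\Theta$, assume that $\theta$ is small in terms of $W$ and $m$, and take $S$ from Proposition 10. By (i), statement (11) applies to every $n\in S$. Lemma 8 in the ball from (11), together with (i), gives
$$|n-n'|\lesssim\theta\qquad(n,n'\in S). \tag{12}$$

*Step 1: choice of the hyperplane.* Write $\ell_n(x)=x\cdot n-h_C(n)$. Take any one of the caps from (iii), call it $K^0$, and fix $z\in K^0$. Choose $n\in S$ maximizing $\ell_n(z)$, and let $K'$ be the $n$-cap from (iii). For small $\theta$, the caps $K'$ and $K^0$ intersect. Both have diameter at most $\operatorname{diam}W$.

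Let $\Omega=\{\operatorname{dist}(\cdot,K')\le1\}$. On $\Omega$ we have $|x-z|\lesssim1$. By (12) and the choice of $n$, there is a positive $b\lesssim1$ such that $\ell_{n'}\le\ell_n+b\theta$ on $\Omega$ for all $n'\in S$. Hence (ii) gives
$$|E\cap\Omega\cap\{\ell_n<-b\theta\}|\lesssim\theta. \tag{13}$$

Let $\tau=\min_{K'}\ell_n$ be the height of the base of $K'$. By (13) and (iii), $|K'\cap\{\ell_n<-b\theta\}|\lesssim\sqrt\theta$. By (11), $|K'\cap\{\ell_n<\tau+s\}|\gtrsim\min\{s,1\}$ for $s>0$. Therefore
$$\tau\ge-O(\sqrt\theta). \tag{14}$$

*Step 2: a definite area is wetted.* Let $\Lambda\ge1$ be a constant to be fixed, and assume $\Lambda\sqrt\theta\le1$. By the coarea formula, (iii) and (13), there are levels
$$s_1\in(0,\Lambda\sqrt\theta),\qquad s_2\in\big(b\theta,(b+\Lambda)\theta\big)$$
such that
$$\mathcal H^{d-1}\big(E\cap\{\operatorname{dist}(\cdot,K')=s_1\}\big)+\mathcal H^{d-1}\big(E\cap\Omega\cap\{\ell_n=-s_2\}\big)\lesssim1/\Lambda .$$
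We choose them generically, so that the slicing formulas hold and both level sets meet $\partial^*E\cup\partial C$ in $\mathcal H^{d-1}$-null sets. Put
$$D=\{\operatorname{dist}(\cdot,K')<s_1\}\cap\{\ell_n>-s_2\}.$$
Then $|E\cap D|\ge m-O(\sqrt\theta)$, and
$$\mathcal E(E\cap D)+\mathcal E(E\setminus D)\le\mathcal E(E)+O(1/\Lambda).$$
By (6), $\mathcal E(E\setminus D)\ge0$. Apply (W) and (9) to $E\cap D$, and use $\rho\le\operatorname{diam}W$. This gives
$$d|W|^{1/d}\big(m-O(\sqrt\theta)\big)^{1-1/d}\le dm+O(\theta+1/\Lambda)+\operatorname{diam}(W)\,\mathcal H^{d-1}(\Gamma_E\cap D).$$
The implicit constants do not depend on $\Lambda$, and $|W|>m$. Fixing $\Lambda$ large and then requiring $\theta$ to be small, we obtain
$$\mathcal H^{d-1}(\Gamma_E\cap D)\gtrsim1. \tag{15}$$

*Step 3: moving the cap.* By (15), some point of $C$ lies within distance $s_1$ of $K'$. Since $\ell_n\le0$ on $C$, we get $\tau\le s_1$. With (14), this gives $|\tau|\lesssim\sqrt\theta$.

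The cap $\widehat K=K'-\tau n$ has its base in $\{\ell_n=0\}$, and $|\widehat K\triangle K'|\lesssim\sqrt\theta$. So (iii) gives the shape estimate, (i) gives the bound on $|K(n)|$, and (15) gives (3). ∎

**Proof of Corollary 4.** If $\Theta>1/A$, there is nothing to prove. Otherwise take $n$ from Theorem 3 and $y\in C$ with $y\cdot n=h_C(n)$. The hypothesis says that
$$|x-y|^2\le2R\,\big(h_C(n)-x\cdot n\big)\qquad(x\in C).$$
So the set in (3) lies in $\partial C\cap\overline B_s(y)$, where $s^2=2RA\Theta L$. By monotonicity of surface area for convex bodies, its area is $\lesssim s^{d-1}$. Thus (3) gives $s\gtrsim L$, that is, $\Theta\gtrsim L/R$. ∎

## 9. Optimality of the exponents

Let $W$ be the Euclidean unit ball and $g=0$.

*The exponent in (1).* Let $C=\{x_d\le0\}$, let $B^+$ be the upper unit half-ball, and put
$$E_t=\operatorname{diag}(e^t,1,\dots,1,e^{-t})B^+.$$
The function $t\mapsto\Theta(E_t)$ is smooth, nonnegative and zero at $t=0$. So it is $O(t^2)$.

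The variance of $x_1$ on $E_t$ is $e^{2t}$ times its variance on any translate of $B^+$. For $|t|\le1$, the translates that meet $E_t$ lie in a fixed bounded set, so the difference of the variances is at most a constant times the volume of the symmetric difference. Hence $|E_t\triangle(x+B^+)|\ge c|t|$ for all $x$ and all small $t$. The exponent $1/2$ cannot be increased.

*The exponent in (2).* On the same half-space, two distant half-balls with volume fractions $1-s$ and $s$ have $\Theta\le s^{1-1/d}$. The exponent $d/(d-1)$ cannot be increased.

*The linear orders.* Let $C$ be a ball of radius $R\ge1$, let $y\in\partial C$, and put $E=B_1(y)\setminus C$. Its volume is at least $|B^+|$, and its free area exceeds that of a unit hemisphere by $O(1/R)$. So $\Theta(E)=O(1/R)$, which matches Corollary 4. If (3) held with $o(\Theta)L$ in place of $A\Theta L$, the proof of Corollary 4 would give $1/R=o(\Theta(E))$ as $R\to\infty$, a contradiction.
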